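\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\wri}{wr}

\title{A short computation of the upsilon invariant at $1$ of $3$-braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tru\"ol's formula for the concordance invariant $\upsilon(K)=\Upsilon_K(1)$ of $3$-braid knots. The sum of $\upsilon$ and half the writhe does not decrease when positive crossings are added to a braid. This reduces the formula to a single inequality for the braids $\Delta^{2\ell}a^{-1}b^n$, which we prove by comparison with torus knots. We use only the additivity of $\upsilon$, its $4$-genus bound, and its values on the torus knots $T_{2,2n+1}$ and $T_{3,3n+1}$.
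\end{abstract}

\maketitle

\section{Introduction}

All knots in this note are oriented and lie in $S^3$, and all surfaces are smooth and oriented. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS17} extracted from knot Floer homology a piecewise linear function $\Upsilon_K$ that depends only on the concordance class of the knot $K$. We are concerned with its value $\upsilon(K)=\Upsilon_K(1)$, which is an integer.

Write $B_3=\langle a,b\mid aba=bab\rangle$ for the braid group on three strands, and put $\Delta=aba$. If the closure $\widehat\gamma$ of $\gamma\in B_3$ is connected, it is called a \emph{$3$-braid knot}. Our purpose is to give a new proof of the following theorem of Tru\"ol.

\begin{theorem}[{\cite[Theorem 1.1]{Tru23}}]\label{thm:main}
Let $\ell\in\Z$, let $r\geq1$, and let $p_1,q_1,\dots,p_r,q_r$ be positive integers. If the closure $K$ of
\[
\gamma=\Delta^{2\ell}a^{-p_1}b^{q_1}\cdots a^{-p_r}b^{q_r}
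\]
is a knot, then
\[
\upsilon(K)=\frac12\sum_{i=1}^r(p_i-q_i)-2\ell .
\]
\end{theorem}

By Murasugi's list of the conjugacy classes in $B_3$ \cite[Proposition 2.1]{Mur74}, every $3$-braid knot is either of this form or a torus knot, and for torus knots $\upsilon$ is given by \cite[Theorem 1.15]{OSS17}. Before Tru\"ol's work, Feller and Krcatovich had shown that $\upsilon$ differs from half the signature by at most $2$ on $3$-braid knots \cite[Proposition 4.4]{FK17}.

The proof in \cite{Tru23} is the only one we know of. It first computes $\upsilon$ for all positive $3$-braid knots, using a Garside normal form and several families of cobordisms. It then passes to general braids by modifying the exponents one at a time, and it treats $\ell=0$ with Erle's signature formula \cite{Erl99}. The proof below needs none of these steps.

\medskip
\textbf{Proof strategy for Theorem \ref{thm:main}.}
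Let $\wri(\gamma)$ be the exponent sum of $\gamma$, and set $f(\gamma)=\upsilon(\widehat\gamma)+\wri(\gamma)/2$. The theorem says that $f(\gamma)=\ell$. By mirror symmetry it is enough to show $f(\gamma)\leq\ell$. Adding positive crossings cannot decrease $f$, so we may cancel all but one of the letters $a^{-1}$. This leaves $\Delta^{2\ell}a^{-1}b^n$, whatever $r$ and the exponents were. That braid arises from a torus knot braid by inserting even powers of generators, and each such insertion raises $f$ by at most $1$. Counting the insertions gives the bound $\ell$.

The two cobordisms that we use are known. Adding and deleting crossings by saddle moves is standard; see for example \cite{Rud93}. The genus one cobordism for an even power is from \cite[Example 4.5]{FK17}, and it is used throughout \cite{Tru23}. What is new is the reduction to $\Delta^{2\ell}a^{-1}b^n$ and the direct estimate for these braids. Section \ref{sec:discussion} describes related earlier arguments.

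\medskip
\textbf{Organization.}
Section \ref{sec:prelim} lists the facts that we assume. Section \ref{sec:upsilon} contains the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Knots and braids}
The generator $a$ is a positive crossing of the first two strands, and $b$ is a positive crossing of the last two. The full twist $\Delta^2=(ab)^3=(ba)^3$ is central, and conjugation by $\Delta$ interchanges $a$ and $b$. Conjugate braids have the same closure. The closure of $\gamma^{-1}$ is $-\widehat\gamma$, the reversed mirror image of $\widehat\gamma$.

The closure of a $3$-braid is a knot exactly when its permutation is a $3$-cycle. This condition is unaffected by inserting $\Delta^{\pm2}$ or an even power of a generator into a braid word.

\subsection{The concordance invariant $\upsilon$}
Let $\CC$ be the smooth concordance group and $g_4$ the smooth $4$-genus. We use two facts about $\upsilon$.
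\begin{enumerate}
\item[(U1)] It defines a homomorphism $\CC\to\Z$, and $|\upsilon(K)|\leq g_4(K)$ for every knot $K$ \cite[Propositions 1.8 and 1.9, Theorem 1.11]{OSS17}.
\item[(U2)] For $n\geq0$, the positive torus knots satisfy $\upsilon(T_{2,2n+1})=-n$ and $\upsilon(T_{3,3n+1})=-2n$ \cite[Theorem 1.15]{OSS17}; see \cite[Corollary 2.3]{FK17} for the explicit values.
\end{enumerate}
Suppose that $k$ oriented saddle moves turn a knot $K$ into a knot $J$, possibly passing through links. They trace out a connected cobordism of genus $k/2$. Hence $g_4(K\#-J)\leq k/2$, and (U1) gives
\begin{equation}\label{eq:saddle}
|\upsilon(K)-\upsilon(J)|\leq k/2 .
\end{equation}

\section{The upsilon invariant of $3$-braid knots}\label{sec:upsilon}

\subsection{Methodology}
For $\gamma\in B_3$ whose closure is a knot, define
\[
f(\gamma)=\upsilon(\widehat\gamma)+\frac{\wri(\gamma)}{2}.
\]
Then $f$ is invariant under conjugation, and $f(\gamma^{-1})=-f(\gamma)$ by (U1). The closure of $ab^{2n+1}$ is $T_{2,2n+1}$ and that of $(ba)^{3n+1}$ is $T_{3,3n+1}$, so (U2) becomes
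\begin{equation}\label{eq:torus}
f(ab^{2n+1})=1\qquad\text{and}\qquad f\big((ba)^{3n+1}\big)=n+1\qquad\text{for } n\geq0 .
\end{equation}

\begin{lem}\label{lem:moves}
Let $\gamma$ and $\gamma'$ be $3$-braid words whose closures are knots.
\begin{enumerate}
\item[(i)] If $\gamma'$ is obtained from $\gamma$ by inserting letters $a$ and $b$ at any positions, then $f(\gamma)\leq f(\gamma')$.
\item[(ii)] If $\gamma'$ is obtained from $\gamma$ by inserting one block $a^{2n}$ or $b^{2n}$ with $n\geq1$, then $f(\gamma')\leq f(\gamma)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Inserting a letter is an oriented saddle move. If $k$ letters are inserted, then $\upsilon(\widehat\gamma)\leq\upsilon(\widehat{\gamma'})+k/2$ by \eqref{eq:saddle}, while $\wri(\gamma)=\wri(\gamma')-k$.

(ii) After conjugating both braids, we may assume that $\gamma'=\gamma b^{2n}$. One saddle move turns this into $\gamma b^{2n+1}$. Draw $b^{2n+1}$ as a box on the second and third strands. Make a second saddle move along a flat band that runs to the right of the box, from the third strand just below it to the third strand just above it (Figure \ref{fig:saddle}). Now the third strand bypasses the box, and the two right-hand ends of the box are joined to each other. The box has thus become a copy of $T_{2,2n+1}$ tied into the second strand, and the resulting knot is $\widehat\gamma\#T_{2,2n+1}$. By \eqref{eq:saddle}, (U1) and (U2),
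\[
\upsilon(\widehat{\gamma'})\leq\upsilon(\widehat\gamma)-n+1 .
\]
Adding $\wri(\gamma')/2=\wri(\gamma)/2+n$ gives the claim.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7,thick]
\begin{scope}
\draw[->] (0,0)--(0,4);
\draw (1,0)--(1,1.4); \draw[->] (1,2.6)--(1,4);
\draw (2,0)--(2,1.4); \draw[->] (2,2.6)--(2,4);
\draw (0.55,1.4) rectangle (2.45,2.6);
\node at (1.5,2) {\small $2n+1$};
\draw[dashed] (2,0.8) .. controls (3.6,0.8) and (3.6,3.2) .. (2,3.2);
\end{scope}
\draw[->,thin] (4.2,2)--(5.6,2);
\begin{scope}[xshift=6.6cm]
\draw[->] (0,0)--(0,4);
\draw (1,0)--(1,1.4); \draw[->] (1,2.6)--(1,4);
\draw (0.55,1.4) rectangle (2.45,2.6);
\node at (1.5,2) {\small $2n+1$};
\draw[rounded corners] (2,2.6)--(2,3)--(2.9,3)--(2.9,1)--(2,1)--(2,1.4);
\draw[->,rounded corners] (2,0)--(2,0.6)--(3.3,0.6)--(3.3,3.4)--(2,3.4)--(2,4);
\end{scope}
\end{tikzpicture}
\caption{The second saddle move in Lemma \ref{lem:moves}(ii). The dashed arc is the core of the band, and the box contains $2n+1$ positive crossings.}
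\label{fig:saddle}
\end{figure}

\subsection{An upper bound for the braids $\Delta^{2\ell}a^{-1}b^n$}
For odd $n$, these braids have the same permutation as $ab$, so their closures are knots.

\begin{prop}\label{prop:model}
For every $\ell\in\Z$ and every odd $n\geq1$, we have $f(\Delta^{2\ell}a^{-1}b^n)\leq\ell$.
\end{prop}

\begin{proof}
Suppose first that $\ell\leq0$. The braid $\Delta^{2\ell}a^{-1}b^{-1}$ is the inverse of $(ba)^{3|\ell|+1}$, so $f(\Delta^{2\ell}a^{-1}b^{-1})=\ell-1$ by \eqref{eq:torus}. Append the even power $b^{n+1}$ and apply Lemma \ref{lem:moves}(ii).

Now suppose that $\ell\geq1$. We have $\Delta^2=ab(aba)b=ab(bab)b=(ab^2a)b^2$. As $\Delta^2$ is central, it follows that $\Delta^{2\ell}=b^{2\ell}(ab^2a)^\ell$, and therefore
\[
\Delta^{2\ell}a^{-1}b^n=b^{2\ell}\,ab^2\,(a^2b^2)^{\ell-1}\,b^n .
\]
The word on the right is obtained from $b^{2\ell}ab^{2\ell+n}$ by inserting $\ell-1$ blocks $a^2$. The braid $b^{2\ell}ab^{2\ell+n}$ is conjugate to $ab^{4\ell+n}$, so it has $f=1$ by \eqref{eq:torus}. Applying Lemma \ref{lem:moves}(ii) once for each block gives $f(\Delta^{2\ell}a^{-1}b^n)\leq1+(\ell-1)=\ell$.
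\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Since $\wri(\gamma)=6\ell-\sum_i(p_i-q_i)$, the formula to be proved is $f(\gamma)=\ell$.

Insert $a^{p_1-1}$ next to $a^{-p_1}$, and insert $a^{p_i}$ next to $a^{-p_i}$ for each $i\geq2$. If $\sum_i q_i$ is even, also append one letter $b$. The new word represents $\Delta^{2\ell}a^{-1}b^n$ for some odd $n\geq1$. By Lemma \ref{lem:moves}(i) and Proposition \ref{prop:model},
\[
f(\gamma)\leq f(\Delta^{2\ell}a^{-1}b^n)\leq\ell .
\]
This holds for every braid of the form in the theorem, and the braid
\[
\Delta\gamma^{-1}\Delta^{-1}=\Delta^{-2\ell}a^{-q_r}b^{p_r}\cdots a^{-q_1}b^{p_1}
\]
is of that form, with $-\ell$ in place of $\ell$. Hence $-f(\gamma)=f(\Delta\gamma^{-1}\Delta^{-1})\leq-\ell$, and so $f(\gamma)=\ell$.
\end{proof}

\subsection{Further discussion of Theorem \ref{thm:main}}\label{sec:discussion}

\begin{rem}
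Both (U1) and (U2) are also assumed in \cite{Tru23}, and we have used nothing else about $\upsilon$. The formula therefore holds for every concordance homomorphism with these two properties. Tru\"ol makes the corresponding observation about her proof and applies it to $-t/2$, where $t$ is Ballinger's invariant \cite{Bal20}; that application follows from the present argument as well.
\end{rem}

\begin{rem}
The closest precedent for our reduction is in work of Feller and Hubbard \cite[Section 4]{FH19}. They bound the homogenization of $\Upsilon$ on a Dehornoy positive braid by deleting every occurrence of one generator, and they deduce that on $B_3$ the homogenization of $f$ is the fractional Dehn twist coefficient. Homogenization ignores bounded errors. To obtain the exact value we keep one occurrence of the generator and use Proposition \ref{prop:model}. Martin \cite{Mar19} computed Rasmussen's invariant of closed $3$-braids by a related method, following its change as crossings are added.

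Two further devices have counterparts in \cite[Section 4]{Tru23}. Tru\"ol also obtains her upper bounds for $\ell\geq1$ by rewriting the full twists and comparing with two-strand torus knots. She uses the mirror symmetry to pass from $\ell>0$ to $\ell<0$. Here the upper bound is proved for all $\ell$, so the symmetry supplies the lower bound, which is the longer half of her argument.
\end{rem}

\end{document}
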